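# Directed Percolation at Three Loops: Exact Renormalization Constants and Critical Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical exponents of directed percolation are known exactly to second order in $\varepsilon=4-d$, and only numerically at third order. We obtain the third order in closed form. Summing time-ordered diagrams before integration leaves a short list of integrals, almost all of which reduce to dilogarithms. An identity from linear programming reduces the rest to two trilogarithmic integrals. We give all four renormalization constants, the beta function and a complete set of exponents. The results agree with the published numerical values within their errors.

## I. Introduction

A system that can enter a state from which it never escapes may undergo a continuous phase transition with no equilibrium counterpart. Directed percolation (DP) is the generic universality class of such transitions [1–3]. It has not been solved in any dimension $1\le d<4$, so the expansion in $\varepsilon=4-d$ is the main analytic source of information about it.

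The second order was first found in Reggeon field theory [4] and later in the stochastic formulation [1]. Adzhemyan et al. [5] reached the third order by numerical integration of 17 self-energy and 150 vertex diagrams. Work in progress on the equation of state also relies on these numerical values [6].

Exact results at this order are rare in dynamics. For model A they exist at three [7] and four loops [8]. For the cubic Yang–Lee model, a recent attempt at three loops was obstructed by integrals that are not linearly reducible [9]. We know of no exact third-order result for DP.

Here we derive one. It involves the constants

$$\ell=\ln\tfrac43,\quad \lambda=\ln2,\quad \zeta_2=\tfrac{\pi^2}{6},\quad L_3=\mathrm{Li}_2(\tfrac13),\quad L_4=\mathrm{Li}_2(\tfrac14),\quad \mathcal C=\sqrt3\,\mathrm{Cl}_2(\tfrac\pi3).$$

The Clausen value $\mathcal C$ and all terms of weight three enter the final formulas through the single number

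$$\Xi=\tfrac{79}{12}\zeta(3)-\tfrac12\mathrm{Li}_3(\tfrac14)-\lambda(L_4+\zeta_2)-\tfrac23\lambda^3-3\mathcal C=0.96279878\ldots\tag{1}$$

We use time-ordered perturbation theory [10], infrared rearrangement [11] and successive integration of Schwinger parameters [12]. Our treatment of the vertex builds on the reduction of dynamic diagrams to static ones [13], and on the relation between vertex and tadpole diagrams used in [6].

Section II defines the model, and Sec. III prepares its renormalization. The constants are computed in Sec. IV and the exponents in Sec. V. Section VI concludes. The appendices contain the integrations.

## II. Field-theoretic formulation

### A. Response functional

The renormalized action is

$$\mathcal S_R=\int dt\,d^dx\,\Big\{\tilde\psi(-Z_1\partial_t+Z_2D\nabla^2-Z_3D\tau)\psi+\tfrac12Z_4Dg\mu^{\varepsilon/2}(\tilde\psi^2\psi-\tilde\psi\psi^2)\Big\}.$$

It is multiplicatively renormalizable [1], and we use minimal subtraction. We write $e=\varepsilon/2$ and $\int_k=\Gamma(2-e)\int d^dk/\pi^{d/2}$. Each loop then carries a factor $-h_0$, where

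$$h_0=\frac{g_0^2}{2(4\pi)^{d/2}\Gamma(2-e)}=\mu^{\varepsilon}h\,\frac{Z_4^2}{Z_1Z_2^2}.$$

The charge $u=4h$ has the normalization of the constants listed in [5].

### B. Time-ordered expansion

Set $D_0=1$ and $E=-i\omega$. A time-ordered diagram is a history in which any particle may split, with weight $g_0/2$, and any pair may merge, with weight $-g_0$. A state of $n$ particles contributes $1/Q_n$, where $Q_n=E+\sum_i(k_i^2+\tau)$.

For a three-particle state, define

$$f=\frac{k_1^{-2}+k_2^{-2}+k_3^{-2}}{Q_3},\qquad \Phi(k_1)=\int_{k_2}f .$$

Each $k_i^{-2}$ stands for $2/Q_2$ of an adjacent two-particle state. For a four-particle state, let $f_{ij}$ be $f$ for the state in which $i$ and $j$ have merged. The self-energy is $\Sigma=\sum_j(-h_0)^jS_j$, with

$$S_1=\int\frac1{2k^2},\qquad S_2=\int\frac{\Phi}{2k^2},\qquad S_3=\int\frac{\Phi^2}{2k^2}+\frac12\int\frac{f_{12}\sum_{i<j}f_{ij}}{Q_4}.\tag{2}$$

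The two terms of $S_3$ collect the 36 histories with particle numbers $2,3,2,3,2$ and the 108 histories with $2,3,4,3,2$.

Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the derivatives of $E+p^2+\tau-\Sigma$ with respect to $E$, $p^2$ and $\tau$. Let $\Gamma_4$ be the vertex divided by its tree value. All four are taken at $E=p=0$, and $Z_i\Gamma_i$ must be finite.

## III. Renormalization group analysis

### A. Reduction of the vertex

The last vertex of a history annihilates a pair into an external leg. The other outgoing leg is emitted either by a splitting, which is a mass insertion, or by a second annihilation. Hence

$$\Gamma_4=1+2(\Gamma_3-1)+\sum_{j\ge2}(-h_0)^jV_j ,$$

where $V_j$ sums the histories with two annihilations.

Let $W_n$ sum the connected histories leading from $n$ particles to the vacuum, with a factor $\vartheta$ for each annihilation. Irreducibility means $W_1=0$. Conditioning on the first event gives

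$$Q_nW_n=\vartheta\,\delta_{n2}+\sum_i\int_qW_{n+1}+\sum_i\sum_SW_{|S|+1}W_{n-|S|}+\sum_{i<j}W_{n-1}.$$

In the third term, particle $i$ splits and one daughter is connected to the subset $S$ of the other particles. At tree level,

$$W_2=\frac{\vartheta}{2k^2},\qquad W_3=\frac{\vartheta f}{2}+\frac{\vartheta^2}{2k_1^2k_2^2k_3^2}.$$

The denominator $Q_3$ has cancelled in the last term, as it does in statics. We iterate and take the coefficient of $\vartheta^2$ in $\int_kW_2$. This gives $V_2=\frac12\int(k_1^4k_2^2k_3^2)^{-1}$ and

$$\begin{aligned}V_3={}&\frac12\int\frac{f_{12}}{Q_4}\sum_{i<j}\Big[\Big(\frac1{k_i^2}+\frac1{k_j^2}\Big)f_{ij}+\frac1{(k_i+k_j)^2k_k^2k_l^2}\Big]\\&+\frac12\int\frac{\Phi(k_1)}{k_1^2}\Big[\Big(\frac1{k_2^2}+\frac1{k_3^2}\Big)f+\frac1{k_1^2k_2^2k_3^2}\Big].\end{aligned}\tag{3}$$

Here $k,l$ are the two particles other than $i,j$. No five-particle state remains.

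### B. Infrared rearrangement

Every term of $\Gamma_i$ diverges logarithmically overall. We may therefore set $\tau=0$ and impose $k^2>1$ on one line [11]. We route $p$ so that each two-particle state carries the momenta $p/2\pm k$. The cutoff is placed as follows.

- If a derivative acts on $Q_2$, we cut off the momentum of that state.
- If it acts on $Q_3$ or $Q_4$, we cut off the preceding two-particle state.
- In $V_j$ we cut off the squared propagator, when there is one. In the remaining divergent terms we cut off a line outside the divergent subgraph.

Power counting shows that the chosen line lies in no divergent subgraph and that no infrared divergence remains.

We must also check that contracting a divergent subgraph reproduces lower-order terms with the same cutoff. For a bubble inside a three-particle state, contraction leaves the factor $Q_3-k_i^2/2$. Its sum over the three lines is $\frac52Q_3$, as required. The other subgraphs in (2) leave a constant times a lower-order term. The two-loop exchange term is symmetric in its two ends, so in these cases the cutoff may be moved to the following two-particle state.

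In (3), contraction leaves either lower-order integrands of $\Gamma_3$ or the combination

$$\frac2{k_1^4k_2^2Q_3}+\frac1{k_1^2k_2^2k_3^2Q_3}\simeq\frac1{k_1^4k_2^2k_3^2},$$

with the cutoff on $k_1$. This is the integrand of $V_2$, up to the exchange $k_2\leftrightarrow k_3$.

Consequently, at $\mu=1$,

$$\Gamma_i=1+\sum_j\frac{(-h_0)^jM_i^{(j)}}{je},$$

where $M_i^{(j)}$ is a sum of $(j-1)$-loop integrals at $k^2=1$.

Let $c_{ij}$ be the coefficient of $u^j/\varepsilon$ in $Z_i$, and let $[\,\cdot\,]_n$ denote the coefficient of $e^n$. Since $h_0=h(1+3h/2e+\dots)$, cancellation of the simple poles gives

$$c_{i1}=\frac{M_i^{(1)}}2,\qquad c_{i2}=-\frac{[M_i^{(2)}]_0}{16},\qquad c_{i3}=\frac{[M_i^{(3)}]_0}{96}-\frac{(3+M_i^{(1)})[M_i^{(2)}]_1}{64}.\tag{4}$$

## IV. Computation of RG constants

### A. One-loop building blocks

At $k^2=1$ and with $s=(j+1)e$,

$$\int_q\frac1{Q_3}=-\frac{3(4/3)^e}{8e}\Gamma(1-e)\Gamma(1+e),$$

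$$\int_q\frac{(q^2)^{-1-je}}{Q_3}=\frac{\Gamma(2-e)\Gamma(s)}{2\Gamma(1+je)}\int_0^1\frac{(1-t)^{je}\,dt}{t^s(1-t/4)^s}.$$

For $\Phi=\int_q(1+2/q^2)/Q_3$ and $\Phi'=\int_q[1+2(q^2)^{-1-e}]/Q_3$, these formulas give

$$\begin{aligned}\Phi&=\tfrac5{8e}+1-\tfrac{27}8\ell+e\big(2-3\ell-\tfrac{27}{16}\ell^2+\tfrac58\zeta_2-4L_4\big),\\ \Phi'&=\tfrac1{8e}+1-\tfrac{27}8\ell+e\big(3-6\ell-\tfrac{27}{16}\ell^2+\tfrac{13}8\zeta_2-5L_4\big).\end{aligned}$$

The massless bubble is $B_0=1/e+1+2e$.

Let $\kappa_i=-\partial_i\int_q(\frac12+q^{-2})/Q_3$, where $\partial_i$ is the derivative defining $\Gamma_i$ and acts on $Q_3$. Introduce

$$\varphi_s=\int_0^1\frac{t^{-e}dt}{(1-t/4)^s},\qquad \chi_s=\frac{\varphi_{s-1}}2-\frac{s(4\varphi_{s-1}-4\varphi_s+\varphi_{s+1})}{8(2-e)}.$$

With $n_e=\Gamma(2-e)\Gamma(1+e)$, we find $\kappa_3=3\kappa_1$ and

$$\begin{aligned}\kappa_1&=n_e\Big[\tfrac{(4/3)^e}{8e}+\tfrac14\varphi_{1+e}\Big]=\tfrac1{8e}+\tfrac{9\ell-1}8+e\big(\tfrac18\zeta_2-\tfrac98\ell+\tfrac9{16}\ell^2+L_4\big),\\ \kappa_2&=n_e\Big[\tfrac{(4/3)^e}{8e}\big(\tfrac38-\tfrac e{24(2-e)}\big)+\tfrac14\chi_{1+e}\Big]\\&=\tfrac3{64e}+\tfrac{38\ell-1}{128}+e\big(-\tfrac5{256}-\tfrac{33}{128}\ell+\tfrac{19}{128}\ell^2+\tfrac3{64}\zeta_2+\tfrac14L_4\big).\end{aligned}$$

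Let $\sigma_i=(1,\frac12,2)$ be the derivatives of $Q_2$, and put $G=\Gamma(2-e)^2\Gamma(1+2e)$. For $i\le3$, differentiation of (2) gives

$$\begin{aligned}M_i^{(1)}&=\tfrac14\sigma_i,\qquad M_i^{(2)}=\tfrac12\sigma_i\Phi+\kappa_i,\\ M_i^{(3)}&=\tfrac14\sigma_i(\Phi^2+2\Phi\Phi'+2G\Lambda)+2\Phi\kappa_i+\tfrac12GK_i.\end{aligned}\tag{5}$$

For the vertex, Eq. (3) gives

$$\begin{aligned}M_4^{(1)}&=1,\qquad M_4^{(2)}=2M_3^{(2)}+\tfrac12B_0,\\ M_4^{(3)}&=2M_3^{(3)}+\tfrac12\Phi(3B_0+\Phi'-\Phi)+\tfrac12GV.\end{aligned}\tag{6}$$

The quantities $\Lambda$, $K_i$ and $V$ collect the terms containing a four-particle state. In $\Lambda$ the derivative acts on an outer two-particle state. In $K_i$ it acts on the three middle states. $V$ comes from the first line of (3).

### B. Four-particle states

Denote the squared momenta by

$$C=k_1^2,\quad A=k_2^2,\quad B=k_3^2,\quad D=k_4^2,\quad X=(k_1+k_2)^2,\quad Y=(k_1+k_3)^2 .$$

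Then $Q_3=X+B+D$ and $Q_4=A+B+C+D$. The second three-particle denominator $Q_3'$ defines three classes:

- **I**, with $(ij)=(12)$ and $Q_3'=X+B+D$;
- **II**, with $(ij)=(34)$ and $Q_3'=X+A+C$;
- **III**, with $(ij)=(13)$ and $Q_3'=Y+A+D$, which occurs four times.

Each total is therefore the sum $\mathrm I+\mathrm{II}+4\,\mathrm{III}$.

A term is labelled by a line $m$ of $Q_3$, which carries the cutoff, and a line $n$ of $Q_3'$. Assign Schwinger parameters $a,1,b$ to $Q_3,Q_4,Q_3'$, and put

$$\alpha=1+a,\qquad\beta=1+b,\qquad T=1+a+b,\qquad W=3\alpha\beta-1 .$$

If $\rho'$ and $\rho$ are the parameters of $m$ and $n$, the Gaussian determinant is

$$U_0+\rho'U_m+\rho U_n+\rho\rho'U_{mn},\qquad U_mU_n-U_0U_{mn}=\Psi_{mn}^2 .$$

At $\rho=\rho'=0$, regard the times of the lines as resistances. Let $R$ be the total resistance and $\frac12+\delta_m$ the fraction of the current carried by $m$. The data are as follows.

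**Class I.**

- $U_0=2T(3T-1)$, $U_X=4T$, $U_B=U_D=4T-1$, and $U_{XB}=U_{BD}=2$.
- $\Psi_{XB}=-2T$ and $\Psi_{BD}=1-2T$.
- $(R,\delta_X,\delta_B)=(T(2T-1),\,1-T,\,-T)/(6T-2)$.

**Class II.**

- $U_0=2\alpha\beta(3\alpha+3\beta-4)$, $U_X=4\alpha\beta$, $U_A=\alpha(4T-\alpha)$, and $U_B=\beta(4T-\beta)$.
- $U_{XA}=2\alpha$, $U_{BX}=2\beta$, and $U_{BA}=2T$.
- $\Psi_{XA}=-\Psi_{BX}=2\alpha\beta$ and $\Psi_{BA}=-\alpha\beta$.
- With $r_1=a+\beta/2$ and $r_2=b+\alpha/2$, we have $(R,\delta_X,\delta_A,\delta_B)=(2r_1r_2,\,r_2-r_1,\,-r_1,\,-r_2)/[2(r_1+r_2)]$.

**Class III.**

- $U_0=2TW$, $U_D=4\alpha\beta-1$, $U_A=\alpha(4T-\alpha)$, $U_Y=4\alpha T-a^2$, and $U_C=3T^2$.
- $U_{DA}=U_{DY}=2\alpha$, $U_{BA}=U_{BY}=U_{DC}=2T$, and $U_{XY}=2(\alpha+\beta)$.
- $\Psi_{DA}=-\alpha(2\beta-1)$, $\Psi_{DY}=-(2\alpha\beta+a)$, $\Psi_{BA}=\alpha\beta-2T$, $\Psi_{BY}=a\beta+2T$, $\Psi_{XY}=ab$, and $\Psi_{DC}^2=T^2$.
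- $(R,\delta_D,\delta_A,\delta_Y)=(T(2\alpha\beta-1),\,-\alpha\beta,\,-\alpha\beta-a,\,-\alpha b)/(2W)$.
- The remaining entries follow from time reversal: $\alpha\leftrightarrow\beta$, $X\leftrightarrow Y$, $A\leftrightarrow B$.

Gaussian integration at $m=1$ puts every term into the form

$$\frac{\Gamma(s)}{\Gamma(1+2e)}\int_1^\infty d\alpha\,d\beta\int_0^\infty d\rho\;\frac{w\,r^{-s}}{(U_m+\rho U_{mn})^{2-e}},\qquad r=\frac{U_0+\rho U_n}{U_m+\rho U_{mn}}.\tag{7}$$

For $s=2e$ and $w=1$ this defines $\Lambda_{mn}$. For $s=1+2e$ it defines $K_{mn}[w]$. If $m=n$, we set $\rho=0$, omit its integral and lower $s$ by one.

The three derivatives correspond to

$$K_1=K[T],\qquad K_2=K[w_p],\qquad K_3=3K[T]+K[1].$$

The weight $w_p$ follows by completing the square in the loop momenta and expanding to order $p^2$:

$$w_p=R+\frac{\rho\,\delta_n^2U_0}{U_0+\rho U_n}+r\Big(1-\frac s{2-e}\Big)\Big(\delta_m-\frac{\rho\,\delta_n\Psi}{U_0+\rho U_n}\Big)^2 .$$

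Put $\mathcal L=\ln(U_mU_n/U_0U_{mn})$. Integration over $\rho$ gives the following integrands in $(\alpha,\beta)$, through order $e^0$:

$$\begin{aligned}\Lambda_{mn}:&\quad\frac{e^{-1}+3+3\ln U_m-2\ln U_0}{2U_mU_{mn}}-\frac{U_n\mathcal L}{U_{mn}\Psi^2},\\ K_{mn}[T],\ K_{mn}[1]:&\quad \frac{T\mathcal L}{\Psi^2},\qquad\frac{\mathcal L}{\Psi^2},\\ K_{mn}[w_p]:&\quad\frac{R\mathcal L}{\Psi^2}+\delta_m\delta_n\Big(\frac{U_0\mathcal L}{\Psi^3}-\frac1{U_{mn}\Psi}\Big)+\frac{\delta_m^2/U_m+\delta_n^2/U_n}{2U_{mn}}.\end{aligned}\tag{8}$$

Subdivergences appear as powers at infinity. We subtract them from (7) and integrate them exactly in $e$. Appendix A describes the integrations, and Tables I and II list the results.

**Table I.** Laurent coefficients of $\Lambda_{mn}$. The second column is the multiplicity within the class.

| Integral | Mult. | e⁻² | e⁻¹ | e⁰ |
|---|---|---|---|---|
| **Class I** | | | | |
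| 16Λ_XX | 1 | 1 | 2+2ℓ | 4+2ℓ+2λ+2ℓ²+2L₃ |
| 256Λ_BB | 2 | 7 | 175/6+21ℓ | 913/12+63ℓ/2+16λ/3+21ℓ²/2+28L₃−42L₄ |
| −16Λ_XB | 2 | 1 | 4−8ℓ | 13−2ℓ−8λ−8ℓ²−8L₃ |
| −128Λ_BX | 2 | 6 | 32−46ℓ | 110−112ℓ−32λ−55ℓ²−40L₃−36L₄ |
| −64Λ_BD | 2 | 3 | 8+ℓ | 23+88ℓ−48λ−7ℓ²/2+4L₃−14L₄ |
| **Class II** | | | | |
| −64Λ_XX | 1 | 6 | 14+12ℓ | 26+24ℓ+4λ+12ℓ²−9ζ₂/2+3L₃ |
| 16Λ_XA | 2 | 1 | 4−6ℓ | 13−12ℓ−4λ−9ℓ²−3ζ₂/2−3L₃−6L₄ |
| 16Λ_BX | 2 | 1 | 3−5ℓ | 5−23ℓ+4λ−8ℓ²+3ζ₂/2+5L₃−9L₄ |
| 8Λ_BA | 4 | 0 | 2ℓ | −10ℓ+8λ−10ℓ²−ζ₂+10L₃−12L₄ |
| **Class III** | | | | |
| −64Λ_DD | 1 | 6 | 55/3+4ℓ | 229/6−78ℓ+128λ/3+16ℓ²−14ζ₂+32L₃−16L₄ |
| 16Λ_DA | 1 | 1 | 5−9ℓ | 19+51ℓ−32λ−21ℓ²/2−4ζ₂−24L₃+20L₄ |
| 16Λ_DY | 1 | 1 | 5−9ℓ | 19−57ℓ−33ℓ²/2+4ζ₂−28L₄ |
| 16Λ_BD | 1 | 1 | 3−5ℓ | 3−17ℓ+4λ−11ℓ²+7ζ₂/2+5L₃−19L₄ |
| 16Λ_XD | 1 | 1 | 5−3ℓ−4λ | 19−27ℓ−20λ−15ℓ²/2−4λ²+12ζ₂−12L₃−28L₄ |
| 32Λ_XY | 1 | 0 | 6ℓ | 30ℓ−16λ+45ℓ²+16λ²−12ζ₂+12L₃+32L₄ |
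| 16Λ_XA | 1 | 0 | 4λ−6ℓ | −6ℓ+4λ−21ℓ²+4λ²+2ζ₂−12L₄ |
| 8Λ_BY | 1 | 0 | 2ℓ | 2ℓ+8λ+2ℓ²−7ζ₂+10L₃+8L₄ |
| 8Λ_BA | 1 | 0 | 2ℓ | 26ℓ−8λ+14ℓ²−3ζ₂−2L₃+12L₄ |

**Table II.** Laurent coefficients of $K_{mn}[w]$. Multiplicities are in parentheses.

| Pair | Integral | e⁻² | e⁻¹ | e⁰ |
|---|---|---|---|---|
| **Class I** | | | | |
| XX (1) | −32K[T] | 1 | 1/3+2ℓ | 1/3−2ℓ/3+4λ/3+2ℓ²+2L₃ |
| | 32K[1] | 1 | 2ℓ−1 | −1−6ℓ+4λ+2ℓ²+2L₃ |
| | −576K[wₚ] | 9 | 18ℓ−2 | 1−20ℓ+16λ+18ℓ²+18L₃ |
| BB (2) | −128K[T] | 2 | 16/3+6ℓ | 22/3+64ℓ/3−32λ/3+3ℓ²+8L₃−12L₄ |
| | 32K[1] | 1 | 3ℓ−1 | −3−27ℓ+16λ+3ℓ²/2+4L₃−6L₄ |
| | −9216K[wₚ] | 63 | 275/2+189ℓ | 799/4+1865ℓ/2−464λ+189ℓ²/2+252L₃−378L₄ |
| XB+BX (2) | 48K[T] | 0 | 2−24ℓ | 2+23ℓ−16λ−24ℓ²−24L₃ |
| | 2K[1] | 0 | ℓ | −6ℓ+2λ+ℓ²+L₃ |
| | −2304K[wₚ] | 0 | 38+288ℓ | 47−115ℓ+128λ+288ℓ²+288L₃ |
| BD (2) | 48K[T] | 0 | −2 | −2+61ℓ−32λ |
| | 8K[1] | 0 | 2ℓ | 18ℓ−8λ+2ℓ²+2L₃−L₄ |
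| | −2304K[wₚ] | 0 | 22+72ℓ | 43−1103ℓ+544λ+72ℓ²+72L₃−36L₄ |
| **Class II** | | | | |
| XX (1) | 32K[T] | 2 | 1+4ℓ | ℓ+λ+4ℓ²−15ζ₂/8+L₃/4 |
| | 32K[1] | 0 | 1 | 2+3ℓ−λ−9ζ₂/8−9L₃/4 |
| | 768K[wₚ] | 18 | 4+36ℓ | −9−8ℓ+16λ+36ℓ²−12ζ₂+12L₃ |
| XA (4) | 64K[T] | 0 | 16ℓ | −8ℓ+8λ+24ℓ²+ζ₂+2L₃+16L₄ |
| | 64K[1] | 0 | 0 | 24ℓ−8λ+6ℓ²+3ζ₂−18L₃+12L₄ |
| | 96K[wₚ] | 0 | 1+6ℓ | −14ℓ+8λ+9ℓ²+6L₃+6L₄ |
| BA (4) | 16K[T] | 0 | 0 | −24ℓ+8λ+16ℓ²+ζ₂+2L₃ |
| | 16K[1] | 0 | 0 | 24ℓ−8λ+12ℓ²−ζ₂−18L₃+24L₄ |
| | 96K[wₚ] | 0 | 0 | −12ℓ+8λ−6ℓ²+3ζ₂+6L₃−12L₄ |
| **Class III** | | | | |
| DD (1) | 32K[T] | 2 | 2+2ℓ | −2−70ℓ+32λ+5ℓ²−4ζ₂+24L₃−20L₄ |
| | 16K[1] | 0 | 2ℓ | −6ℓ−ℓ²+2ζ₂−8L₃+4L₄ |
| | 768K[wₚ] | 18 | 17+12ℓ | −63/2−830ℓ+384λ+48ℓ²−42ζ₂+288L₃−240L₄ |
| DA (2) | 8K[T] | 0 | 2ℓ | −20ℓ+8λ+4ℓ²+6L₃−3L₄ |
| | 8K[1] | 0 | 0 | 24ℓ−8λ+3ℓ²−ζ₂−6L₃+10L₄ |
| | 192K[wₚ] | 0 | 2+12ℓ | −1−175ℓ+72λ+21ℓ²+3ζ₂+42L₃−30L₄ |
| DY (2) | 24K[T] | 0 | 6ℓ | 30ℓ+9ℓ²−4λ²−4ζ₂−6L₃+21L₄ |
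| | 4K[1] | 0 | 0 | −3ℓ²−2λ²+2ζ₂−7L₄ |
| | 576K[wₚ] | 0 | 6+36ℓ | 15+285ℓ−12λ+54ℓ²−40λ²−40ζ₂−72L₃+192L₄ |
| BY (2) | 12K[T] | 0 | 0 | 9ℓ²+2λ²−ζ₂+6L₄ |
| | 4K[1] | 0 | 0 | 6ℓ−4λ+3ℓ²+2λ²−ζ₂+6L₄ |
| | 288K[wₚ] | 0 | 0 | −27ℓ+30λ+99ℓ²+20λ²−25ζ₂+18L₃+66L₄ |
| XY (1) | 4K[T] | 0 | 0 | 2λ−5ℓ²−2λ²+ζ₂−L₃−3L₄ |
| | 4K[1] | 0 | 0 | 2λ+3ℓ²+2λ²−3ζ₂+3L₃+5L₄ |
| | 96K[wₚ] | 0 | 0 | 3ℓ+20λ−60ℓ²−24λ²+12ζ₂−12L₃−36L₄ |
| BA (1) | 4K[T] | 0 | 0 | −4ℓ²+ζ₂−2L₃ |
| | 4K[1] | 0 | 0 | −6ℓ²+ζ₂+6L₃−12L₄ |
| | 96K[wₚ] | 0 | 0 | 24ℓ−8λ−12ℓ²+3ζ₂−18L₃+24L₄ |

### C. The vertex remainder

Let $J(lmn)$ be the integral of $(Q_3Q_4Q_3'\,lmn)^{-1}$, normalized like $\Lambda_{mn}$. We expand the first line of (3), write its static term as $Q_3'/Q_3'$ times itself, and use time reversal. The result is

$$\begin{aligned}V^{\rm I}&=J_1+J_2,\qquad GJ_1=2\int\frac{f_{12}^2}{CQ_4},\qquad GJ_2=\int\frac{f_{12}}{XBDQ_4},\\ V^{\rm II}&=4\Lambda_{XA}+2\Lambda_{BX}+4\Lambda_{BA}+3J(XBD)+8J(XAB)+6J(ABD),\\ V^{\rm III}&=\Lambda_{DC}+2\Lambda_{DA}+\Lambda_{DY}+\Lambda_{BD}+\Lambda_{BY}+\Lambda_{BA}+2J(XBD)+2J(BCY)+\mathcal P.\end{aligned}$$

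Each symbol refers to its own class. The last term collects convergent integrals:

$$\begin{aligned}\mathcal P&=3J(BDY)+2J(ABD)+2\mathcal P_1+\mathcal P_2,\\ \mathcal P_1&=J(ABY)+J(CDY)+J(ACD),\\ \mathcal P_2&=J(XYC)+2J(XYB)+J(XYD)+J(ABC).\end{aligned}$$

Appendix B evaluates the new integrals outside $\mathcal P$. Their values are in Table III.

**Table III.** Additional vertex integrals.

| Class | Integral | e⁻² | e⁻¹ | e⁰ |
|---|---|---|---|---|
| I | 8J₁ | 3 | 2+48ℓ | −7−234ℓ+104λ+57ℓ²+96L₃−60L₄ |
| I | −16J₂ | 5 | 20+3ℓ | 65+42ℓ−24λ−3ℓ²/2−15ζ₂+6L₃−4L₄ |
| II | 16J(XBD) | 0 | 12ℓ | 36ℓ+15ℓ²−6ζ₂+10L₄ |
| II | 8J(XAB) | 0 | 0 | 24ℓ−8λ−12ℓ²+ζ₂−6L₃+8L₄ |
| II | 4J(ABD) | 0 | 0 | 9ℓ² |
| III | 16Λ_DC | 0 | 6ℓ | 30ℓ−3ℓ²+2ζ₂+48L₃−56L₄−8𝒞 |
| III | 4J(XBD) | 0 | 3ℓ | 6ℓ+6ℓ²−2ζ₂+8L₄ |
| III | 8J(BCY) | 0 | 0 | −12ℓ+8λ−3ℓ²+7ζ₂−6L₃−10L₄−4𝒞 |

Most of $\mathcal P$ need not be integrated. The six lines of class III are the edges of a tetrahedron whose vertices have times $\tau_1<\dots<\tau_4$:

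$$X=12,\quad B=13,\quad D=14,\quad C=23,\quad A=24,\quad Y=34 .$$

Let $t_{ij}$ be the total Schwinger parameter of an edge. Each integral in $\mathcal P$ is the projective integral of $U(t)^{-2}$ over a cone. This cone is given by $t_{ij}\ge|\tau_i-\tau_j|$, with equality on the spanning tree complementary to $l,m,n$. The integral over all $t>0$ is the static value $6\zeta(3)$ [14].

Now place charges $q_i=(3,1,-2,-2)$ on four labelled vertices, and minimize $\sum_iq_i\tau_i$ subject to $|\tau_i-\tau_j|\le t_{ij}$. No proper subset of the charges sums to zero. For generic $t$, the minimizer is therefore unique up to a common shift.

By linear programming duality, the minimizer is characterized by two conditions. Its saturated edges form a spanning tree, and the charge flow along each tree edge runs forward in time. The 16 trees, with all compatible time orderings, thus partition the space of $t$. They contribute as follows.

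- The four stars have two orderings each and give $8J(BDY)$.
- Six paths are directed chains and give $6J(ABD)$.
- Four paths have one change of direction and three orderings each. They give $4\mathcal P_1$.
- Two paths alternate in direction and have five orderings each. They give $2\mathcal P_2$.

These contributions sum to $6\zeta(3)$. Hence

$$\mathcal P=3\zeta(3)-J(BDY)-J(ABD).$$

Appendix C evaluates the last two integrals and shows that $2\mathcal P-3\mathcal C=\Xi$.

### D. Renormalization constants

Adding the tables with the class weights $1,1,4$, we obtain

$$\begin{aligned}128\Lambda={}&\tfrac{75}{e^2}+\tfrac{797-1046\ell}{2e}+\tfrac{5755}4-\tfrac{385}2\ell-1096\lambda-\tfrac{2339}2\ell^2+256\lambda^2-215\zeta_2+358L_3-1146L_4,\\ 64K[T]={}&\tfrac{16}{e^2}+\tfrac{12+270\ell}e-24-1410\ell+938\lambda+585\ell^2-128\lambda^2-\tfrac{63}4\zeta_2+\tfrac{441}2L_3+236L_4,\\ 32K[1]={}&\tfrac3{e^2}+\tfrac{72\ell-2}e-5+1239\ell-493\lambda+153\ell^2+64\lambda^2-\tfrac{153}8\zeta_2-\tfrac{369}4L_3+260L_4,\\ 1536K[w_p]={}&\tfrac{135}{e^2}+\tfrac{687+2994\ell}{2e}-\tfrac{813}4-\tfrac{22995}2\ell+9744\lambda+\tfrac{4401}2\ell^2-1536\lambda^2-936\zeta_2+2484L_3+2094L_4,\\ 16V={}&\tfrac{23}{e^2}+\tfrac{78+135\ell}e+223+264\ell+48\lambda+\tfrac{237}2\ell^2-24\zeta_2+156L_3-92L_4+32\Xi.\end{aligned}$$

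Renormalizability fixes the poles of $M_i^{(3)}$ in terms of lower orders. Writing $M=M_i^{(1)}$, it requires

$$[M_i^{(3)}]_{-2}=\tfrac12M(M+\tfrac32)(M+3),\qquad [M_i^{(3)}]_{-1}=(3+\tfrac32M)[M_i^{(2)}]_0+\tfrac{169+106\ell}{128}M .$$

Equations (5) and (6) satisfy all eight conditions exactly.

Equation (4) now reproduces the known coefficients

$$c_{i1}=\big(\tfrac18,\tfrac1{16},\tfrac14,\tfrac12\big),\qquad c_{i2}=-\big(\tfrac{6-9\ell}{256},\tfrac{31-70\ell}{2048},\tfrac5{128},\tfrac7{64}\big).$$

At three loops it gives our main result:

$$\boxed{\begin{aligned}98304\,c_{13}&=371-6378\ell+3120\lambda+1478\ell^2-806\zeta_2+3196L_3-584L_4,\\ 196608\,c_{23}&=549-4740\ell+2112\lambda+2926\ell^2-1264\zeta_2+3088L_3+748L_4,\\ 49152\,c_{33}&=3-906\ell+2928\lambda-106\ell^2-1102\zeta_2+3340L_3+264L_4,\\ 24576\,c_{43}&=3-1002\ell+3312\lambda+302\ell^2-846\zeta_2+4588L_3-1448L_4+256\,\Xi.\end{aligned}}\tag{9}$$

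The anomalous dimensions are $\gamma_i=-\sum_jjc_{ij}u^j$. The beta function is

$$\beta_u=-u(\varepsilon+2\gamma_4-2\gamma_2-\gamma_1)=-u\big(\varepsilon-\tfrac34u+b_2u^2-b_3u^3\big),$$

where $b_2=(169+106\ell)/512$ and

$$16384\,b_3=-448+1551\ell+10632\lambda-994\ell^2-2349\zeta_2+15210L_3-5874L_4+1024\,\Xi.\tag{10}$$

## V. Directed percolation universality class

### A. Critical exponents

At the nontrivial zero of $\beta_u$, three independent exponents are

$$\eta=\gamma_1^*,\qquad z=2+\gamma_1^*-\gamma_2^*,\qquad \nu_\perp^{-1}=2+\gamma_3^*-\gamma_2^* .$$

Substituting (9) and (10), we find

$$\begin{aligned}\eta&=-\frac\varepsilon6-\frac{25+322\ell}{1728}\varepsilon^2+\eta_3\varepsilon^3+O(\varepsilon^4),\\ z&=2-\frac\varepsilon{12}-\frac{67+118\ell}{3456}\varepsilon^2+z_3\varepsilon^3+O(\varepsilon^4),\\ \nu_\perp^{-1}&=2-\frac\varepsilon4-\frac{71-34\ell}{1152}\varepsilon^2+y_3\varepsilon^3+O(\varepsilon^4),\end{aligned}$$

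with

$$\boxed{\begin{aligned}248832\,\eta_3&=-13591+67042\ell+7632\lambda-66700\ell^2+414\zeta_2+33732L_3-24732L_4+6144\,\Xi,\\ 497664\,z_3&=-17485+126550\ell-10512\lambda-19012\ell^2-7830\zeta_2+31788L_3-756L_4+6144\,\Xi,\\ 165888\,y_3&=-11465+830\ell+6192\lambda+17740\ell^2+4770\zeta_2+29628L_3-37092L_4+6144\,\Xi.\end{aligned}}$$

Their values are $\eta_3=0.0715169$, $z_3=0.0292080$ and $y_3=0.0555681$.

The other standard exponents follow from $\beta=\nu_\perp(d+\eta)/2$, $\nu_\parallel=z\nu_\perp$ and $\theta=-\eta/z$. The correction-to-scaling exponent is

$$\omega=\varepsilon-\tfrac{16}9b_2\varepsilon^2+\big(\tfrac{128}{27}b_3-\tfrac{512}{81}b_2^2\big)\varepsilon^3+O(\varepsilon^4),$$

and its last coefficient equals $1.4724655$.

### B. Comparison with numerical results

Table IV compares the closed forms with Ref. [5]. That calculation used a massive regulator and numerical integration, and none of its values enters our derivation. Each of the four independent constants agrees within the quoted error.

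**Table IV.** Third-order coefficients.

| Quantity | Closed form | Ref. [5] |
|---|---|---|
| c₁₃ | 0.00518184 | 0.0051821(5) |
| c₂₃ | 0.000729098 | 0.00072908(8) |
| c₃₃ | 0.02531367 | 0.0253140(6) |
| c₄₃ | 0.08882354 | 0.0888244(15) |
| b₃ | 0.51302116 | 0.513026(9) |
| β | −0.01574348 | −0.015743(3) |
| ν⊥ | −0.00959414 | −0.009594(2) |
| ν∥ | −0.00816798 | −0.008169(3) |
| z | 0.02920805 | 0.029207(4) |
| θ | −0.03297848 | −0.032978(3) |

## VI. Conclusion

We have determined the three-loop RG functions and critical exponents of DP in closed form. The three constants of the propagator need nothing beyond dilogarithms at $1/3$ and $1/4$. The vertex adds one further number, $\Xi$.

The order of the expansion is the same as in [5], and the resummed estimates in $d=3$ do not change within their errors. What is new is that the third-order coefficients are exact. Tables I–III also provide exact test cases for a four-loop calculation, which remains open.

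## Appendix A: Self-energy integrals

All dilogarithms are reduced with the inversion, reflection, Landen and duplication formulas [15]. In particular,

$$\mathrm{Li}_2(-\tfrac13)=-L_4-\tfrac12\ell^2,\qquad \mathrm{Li}_2(\tfrac19)=2L_3-2L_4-\ell^2,$$

$$2\,\mathrm{Li}_2(-\tfrac12)=L_4-\zeta_2+\lambda^2,\qquad 2\lambda\ell=2L_3+L_4-\zeta_2+2\lambda^2+\ell^2 .$$

**Class I.** The integrands depend only on $\xi=1/T$. Each integral has the form $\int_0^1(1-\xi)\xi^{e-2}h(\xi)\,d\xi$. A Taylor coefficient $h_n$ therefore contributes $h_n/[(n-1+e)(n+e)]$. The coefficients $h_0$ and $h_1$ give the poles, and the remainder can be expanded in $e$. For the pairs $BB$ and $BD$, the substitution $t=3\xi/(4-\xi)$ leaves only logarithms of $1+t/3$ and $1-t/9$.

**Subtractions in classes II and III.** When $U_{mn}=2\alpha$, the divergent integrands behave as $\alpha^{e-2}\beta^{-1-e}$ at large $\beta$. The case $U_{mn}=2\beta$ is the mirror image. For $\Lambda$, $K[T]$ and $K[w_p]$, the subtracted terms integrate to $[16e(1-e)]^{-1}$ times, respectively,

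$$\begin{aligned}\varphi_{2e}/e&=1/e+3-6\ell+e(9-18\ell-6\ell^2-8L_4),\\ \varphi_{1+2e}&=4\ell+4e(\ell^2+L_4),\\ \chi_{1+2e}&=\tfrac16+\ell+e\big(\tfrac1{12}+\tfrac1{12}\ell+\ell^2+L_4\big).\end{aligned}$$

To these we add the integrals of (8) over $\beta<\beta_{\max}$, dropping powers of $\ln\beta_{\max}$.

**Class II.** For $XX$, use $x=1-4/(3\alpha)$ and $y=1-4/(3\beta)$, so that $3\alpha+3\beta-4=\frac94\alpha\beta(1-xy)$. For $BA$, use homogeneity to set $T=1$. Then $\mathcal L=\ln[(4-\alpha)(4-\beta)/(16-4\alpha-4\beta)]$ on the triangle $\alpha,\beta\le1\le\alpha+\beta$. The pairs $XA$ and $BX$ contain only factors linear in both variables.

**Class III.** Put $\xi=1/\alpha$. Every polynomial except $U_X$ is a product of factors $1+kb$, with the following slopes $k$.

| Polynomial | $U_0$ | $U_D$ | $U_A$ | $U_B$ | $U_Y$ | $T$ | $\alpha+\beta$ |
|---|---|---|---|---|---|---|---|
| $k$ | $\xi,\ \frac3{3-\xi}$ | $\frac4{4-\xi}$ | $\frac{4\xi}3$ | $1,\ \frac{3\xi}{4-\xi}$ | $\frac{4\xi}{(3-\xi)(1+\xi)}$ | $\xi$ | $\frac\xi{1+\xi}$ |

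Terms containing $U_X$ are integrated over $a$ first. For $XY$, where $\Psi=ab$, we impose $a,b>\delta$, and the logarithms of $\delta$ cancel in the sum.

In the other cases write $\mathcal L=\text{const}+\sum\pm\ln(1+k_jb)$ and $\Psi\propto1+\mu b$. Since $\mathcal L$ has a double zero at $\Psi=0$, we have $\sum\pm(k_j-\mu)^{-1}=0$. With $\mathcal L_\infty$ the limit at large $b$,

$$\int_0^\infty\frac{\mathcal L\,db}{(1+\mu b)^2}=\frac{\mathcal L_\infty}\mu+\sum\pm\frac{\ln k_j}{k_j-\mu},\tag{A1}$$

$$\mu\int_0^{b_{\max}}\frac{\mathcal L\,db}{1+\mu b}\simeq\mathcal L_\infty\ln|\mu b_{\max}|-\sum\pm\,\mathrm{Re}\,\mathrm{Li}_2\Big(1-\frac\mu{k_j}\Big).$$

The other terms of (8) follow from partial fractions and from

$$\int_0^\infty\ln(1+kb)\Big(\frac1b-\frac1{b+r}\Big)db=\zeta_2-\mathrm{Li}_2(1-kr).$$

The two parts of $\Lambda_{mn}$ should be combined at this stage, because the dilogarithms associated with $W=U_{mn}=0$ cancel between them. Every surviving dilogarithm multiplies the derivative of a rational function of $\xi$. One integration by parts then leaves only single logarithms, so the results have weight at most two.

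For example, the pair $BA$ has $\mu=2\xi-1$. Equation (A1) gives $K[1]=\int_0^1j\,d\xi$ and, by symmetry, $K[T]=\int_0^1(2/\xi-1)j\,d\xi$, with

$$j=-\frac{\ln\xi+3\ln\frac{4-\xi}3}{2(1-\xi)}+\frac{\ln\frac{4-\xi}{\xi(3-\xi)}}{2-\xi}+\frac{3\ln\frac{4\xi(3-\xi)}9}{3-2\xi}.$$

For $DD$ and $DC$, and for the logarithms multiplying $1/(2\alpha U_D)$, we first integrate at fixed $P=1/(\alpha\beta)=4\sin^2\phi$. Put $t=PT$ and $\Theta=\pi/2-3\phi$, and let $\langle\cdot\rangle=\int_P^1(\cdot)\,d\xi/\xi$. Then

$$\langle t\rangle=2-2P+P\ln P,\qquad\langle\ln t\rangle=\tfrac13\Theta^2-\tfrac14\ln^2P,\qquad\langle t^{-1}\rangle=\Theta/\sin2\phi,$$

$$\langle t\ln t\rangle=2P-2+P\ln P+4\Theta\sin2\phi-P\langle\ln t\rangle .$$

The remaining integrals run over $0<\phi<\pi/6$.

## Appendix B: Vertex integrals of weight two

**The integral $J_1$.** The extra line $C$ rescales the parameter of the bubble. Write the class I integrals $K_{mn}[1]$ as $\int(1-\xi)\xi^{e-1}h(\xi)\,d\xi$. Then $J_1$ is four times their sum, with $h(\xi)$ replaced by $\int_0^1t^{-e}h(\xi t)\,dt$.

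**The integral $J_2$.** Integrating the bubble, with $\tilde Q=Q_3-X/2$, gives

$$GJ_2=-\frac{2^e\Gamma(1-e)\Gamma(1+e)}{4e}\Bigg[\int_{X=1}\tilde Q^{-e}\Big(\frac1{2BD}+\frac1{BQ_3}\Big)+\int_{B=1}\tilde Q^{-e}\Big(\frac2{XD}-\frac1{DQ_3}\Big)\Bigg].$$

The terms without $Q_3$ are special cases of

$$\int_q\frac{[(q-xk)^2+s]^{-e}}{q^2(q-k)^2}=\frac1{2e}+1+3e-eF(x,s),$$

at $(x,s)=(\frac12,\frac12)$ and $(\frac23,\frac89)$. Differentiating in $s$ and taking partial fractions gives, with $w=x(1-x)$,

$$F=\zeta_2-\frac sw\ln s+\frac{\ln^2(s-w)}2-\mathrm{Li}_2\Big(\frac w{w-s}\Big)+\sum_{v=x,1-x}\Big[\frac{s+v^2}v\ln(s+v^2)+\mathrm{Li}_2\Big(\frac v{w-s}\Big)\Big].$$

In the terms with $Q_3$, we expand $\tilde Q^{-e}$ about a multiple of $Q_3^{-e}$. The corrections are the four-dimensional integrals

$$\int_{X=1}\frac{\ln(\tilde Q/Q_3)}{BQ_3}=\lambda-3\ell+\tfrac32L_3-2L_4,$$

$$\int_{B=1}\frac{\ln(4\tilde Q/3Q_3)}{DQ_3}=4\lambda-9\ell-\tfrac54\ell^2+L_3-\tfrac32L_4 .$$

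**Class II.** At $X=1$ the angular averages are elementary. With $t=2(B+D)$, $t'=2(A+C)$ and $\varpi(t)=\min(t-1,1)$,

$$\{J(XAB),\,J(ABD)\}=\int_1^\infty\frac{\varpi(t)\varpi(t')\,dt\,dt'}{(t+2)(t'+2)(t+t')}\Big\{\frac12,\ \frac2t\Big\},$$

$$4G\,J(XBD)=\frac{3\ell}e+3\ell+\tfrac32\ell^2-\zeta_2+4L_4-\int_1^\infty\frac{2\varpi\,dt}{t(t+2)}\,\frac{(t+1)\ln\frac{t+1}4+3\ell}{t-2}.$$

**Class III.** At $D=1$, the relation $Q_3=X+B+1$ gives

$$G\,[J(XBD)+\Lambda_{DA}+\Lambda_{DY}]=\int\frac1{XBQ_4Q_3'}.$$

We combine $Q_4$ and $Q_3'$ with a Feynman parameter $t$. This produces $F$ at $x=1/(4-t)$ and $s=4(3-t)/[t(4-t)^2]$, whose integral over $t$ is $\zeta_2+6L_3-8L_4+8\lambda-12\ell$.

For $J(BCY)$, we first integrate the loop through $X$, $A$ and $D$. The remaining two loops give

$$J(BCY)=\int_1^\infty d\alpha\,d\beta\,\Bigg[\frac{\ln(3U_Y/4W)}{2T^2(3\alpha-1)}+\frac{\ln(3U_B/4W)}{2T^2(3\beta-2)}+\frac{\mathcal L_{BY}}{2T\Psi_{BY}}\Bigg].$$

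This is integrated as in Appendix A. The Clausen value arises here and in $\Lambda_{DC}$, through

$$\int_0^1\frac{\ln[(1-y)(2+y)/3]}{1+y+y^2}\,dy=-\frac{\mathcal C}3,\qquad\sqrt3\int_0^{\pi/6}\ln\frac{\sin(\pi/3+\phi)}{\sin(\pi/3-\phi)}\,d\phi=\frac{\mathcal C}6 .$$

## Appendix C: Integrals of weight three

Write the total parameter of the line $D$ as $(N-1)T$, with $N\ge2$. Then $J(ABD)$ and $J(BDY)$ are the integrals over $N$ of $K_{BA}[T]$ and $K_{BY}[T]$, formed with

$$U_0=T[(4N-2)\alpha\beta-N],\quad U_A=\alpha(2NT-\alpha),\quad U_B=\beta(2NT-\beta),\quad U_Y=2N\alpha T-a^2,$$

$$U_{BA}=U_{BY}=NT,\qquad\Psi_{BA}=\alpha\beta-NT,\qquad\Psi_{BY}=a\beta+NT .$$

For $BA$, apply (A1), integrate over $\xi$, and put $v=(N-1)/(2N-1)$. This gives

$$J(ABD)=\int_{1/3}^{1/2}\frac{\frac12\zeta_2-\mathrm{Li}_2(2v-1)-2\mathrm{Li}_2(\frac{1-v}2)+\frac12\mathrm{Li}_2(v^2)}{v(1-v)}\,dv-\int_0^{1/4}\frac{\ln^2(1-t)\,dt}{t(1-2t)}.$$

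For $BY$, integrate by parts using $NT/\Psi^2=\partial_a(a/\Psi)+\partial_\beta(\beta/\Psi)$. The bulk term is rational. With $x=1/N$ and $y=1-\xi$,

$$J(BDY)=\int_0^{1/4}\frac{\ln^2(1-t)}t\,dt+\int_0^{1/2}\!dx\int_0^1\!dy\,\Bigg[\frac{\ln\frac{(2-x)(2-xy^2)}{(1-y)(3+y-2x)}}{1+y-xy}-\frac{\ln\frac{(2-x+xy)(2-xy^2)}{3+y-2x}}{(1-y)(1+xy)}\Bigg].$$

Let $l_0=\ln y$ and $l_j=\ln(1+y/j)$. Integration over $x$, followed by integration by parts in $y$, turns the double integral into

$$\begin{aligned}-\int_{y=0}^1\Big\{&l_0\big[(l_{-1}+l_3)\,dl_2+(l_3-l_2-l_{-1}+\lambda-\ell)\,dl_1+(l_{-2}+\lambda-\ell)\,dl_{-1}-2(l_2+l_{-2})\,dl_0\big]\\&+l_{-1}\big[(l_2-2l_3+2\ell-\lambda)\,dl_1+(l_3-\ell)\,dl_{-1}+(l_2+l_{-2})\,dl_0\big]\Big\}.\end{aligned}$$

The first integral in $J(ABD)$ takes the same form after integration by parts in the variable $v/(1-v)$.

Products of logarithms are reduced by $2l_il_j=l_i^2+l_j^2-(l_i-l_j)^2$. After a Möbius substitution, each square is integrated with

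$$\int\ln^2t\;d\ln(t-c)=\ln^2t\,\ln(1-t/c)+2\ln t\,\mathrm{Li}_2(t/c)-2\,\mathrm{Li}_3(t/c).$$

Besides the inversion, duplication and Landen relations, we need two special cases of known functional equations [15,16]:

$$2\,\mathrm{Li}_3(\tfrac13)-\mathrm{Li}_3(-\tfrac13)=\tfrac{13}6\zeta(3)-\zeta_2\ln3+\tfrac16\ln^33,$$

$$\mathrm{Li}_3(-\tfrac18)=\tfrac92\mathrm{Li}_3(\tfrac14)-\tfrac72\zeta(3)+3\lambda\zeta_2-\tfrac32\lambda^3 .$$

Define $H=3\,\mathrm{Li}_3(\frac13)+\frac32\ell(L_4-\zeta_2)+3\lambda^2\ell-\frac32\lambda\ell^2+\frac12\ell^3$. The results are

$$\begin{aligned}J(BDY)&=\tfrac94\mathrm{Li}_3(\tfrac14)-\tfrac{89}{24}\zeta(3)+\tfrac72\lambda\zeta_2-2\lambda^3+H,\\ J(ABD)&=-2\,\mathrm{Li}_3(\tfrac14)+\tfrac{41}{12}\zeta(3)+\tfrac12\lambda L_4-3\lambda\zeta_2+\tfrac73\lambda^3-H.\end{aligned}$$

The quantity $H$ cancels in the sum, and $6\zeta(3)-2J(BDY)-2J(ABD)-3\mathcal C$ equals the constant $\Xi$ of Eq. (1).
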